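\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}

\begin{document}
\title{Uniqueness and non-uniqueness of\\ symplectic rational blowdowns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the generalized symplectic rational blowdown is unique up to symplectomorphism. A rational blowdown along any star-shaped configuration of spheres is determined by the deformation class of the rational ball and the smooth gluing. The gluing matters: the same spheres can have two symplectic rational blowdowns that are diffeomorphic but not symplectomorphic.
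\end{abstract}

\section{Introduction}

A rational blowdown replaces a neighborhood of a configuration of spheres in a $4$-manifold by a manifold with the rational homology of a ball. Fintushel and Stern~\cite{FS} and Park~\cite{Pa} defined this surgery for certain linear chains, and Symington~\cite{Sy1,Sy2} showed that it can be done symplectically. At the end of~\cite{Sy2} she asked whether the result is unique up to symplectomorphism.

The surgery has since been extended well beyond linear chains. Stipsicz, Szab\'o and Wahl~\cite{SSW} and Bhupal and Stipsicz~\cite{BS} found all the star-shaped configurations that come from singularities with a rational ball as Milnor fiber. These too can be blown down symplectically~\cite{GS,PS}. Here we answer Symington's question for her chains, and show what becomes of the answer for star-shaped configurations. We write $[b_1,\ldots,b_l]$ for the continued fraction $b_1-1/(b_2-\cdots)$.

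\begin{defn}
A \emph{configuration} in a symplectic $4$-manifold is a finite union of embedded symplectic spheres that meet symplectically orthogonally and without triple points. It is \emph{star-shaped} if it consists of a central sphere and $k$ disjoint chains, the \emph{legs}, each of which meets the central sphere once, in its first sphere.
\end{defn}

The configurations $C$ that we blow down are negative definite, with self-intersections at most $-2$ along the legs. Two families are of special interest. For coprime $0<m<n$, the chain $C_{n,m}$ has self-intersections $-b_j$, where $[b_1,b_2,\ldots]=n^2/(nm-1)$. For $s_1,s_2,s_3\ge2$, the configuration $W(s_1,s_2,s_3)$ has a central $(-4)$-sphere and three legs. Read from the center, its $i$th leg consists of $s_{i+1}-2$ spheres of square $-2$ and then one of square $-s_i-1$, with indices modulo $3$. This is the family $\mathcal W$ of~\cite{SSW}, whose rational balls are due to Wahl~\cite{Wa}.

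\begin{defn}\label{blowdown.def}
A \emph{symplectic rational blowdown} of $(M,\omega)$ along $C$ is a symplectic manifold $\widetilde M$ containing $(M-C,\omega)$ as an open subset, such that $B=\widetilde M-(M-N)$ is a compact rational ball with boundary $\partial N$ when $N$ is a closed tubular neighborhood of $C$. Two blowdowns are \emph{equivalent} if, for every neighborhood $U$ of $C$, there is a symplectomorphism between them that is the identity on $M-U$.
\end{defn}

Nothing is assumed about the diffeomorphism type of $B$, its symplectic form, or the way it is attached. In particular the definition covers every choice made in~\cite{Sy2}.

\begin{thm}\label{chain.thm}
Any two symplectic rational blowdowns of $(M,\omega)$ along a chain $C_{n,m}$ are equivalent. In particular they are symplectomorphic.
\end{thm}

For a star-shaped configuration there is still no symplectic information in the gluing. Take for $N$ one of the convex neighborhoods described in Section~\ref{models.sec}.

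\begin{thm}\label{star.thm}
Let $C$ be star-shaped with $k\ge3$ legs. Two symplectic rational blowdowns along $C$, with balls $(B_0,\omega_0)$ and $(B_1,\omega_1)$, are equivalent if and only if there is a diffeomorphism $F\colon B_0\to B_1$, equal to the identity on $\partial N$, such that $\omega_0$ and $F^*\omega_1$ are joined by a path of symplectic forms with convex boundary.
\end{thm}

The contact structure on the boundary may vary along the path. Thus, for a given symplectic rational ball, the blowdown depends only on the \emph{smooth} isotopy class of the gluing contactomorphism. That dependence is real.

\begin{thm}\label{W.thm}
Up to equivalence, $(M,\omega)$ has exactly one symplectic rational blowdown along $C=W(s_1,s_2,s_3)$, unless $s_1=s_2=s_3=s$, when it has exactly two. In the latter case:
\begin{enumerate}
\item If $M$ is closed, $H_1(M-C;\bZ)=0$, and $[\omega]\colon H_2(M-C;\bQ)\to\bR$ is injective, then the two blowdowns are not symplectomorphic.
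\item For every $s\ge2$ there is such an $(M,\omega)$ whose two blowdowns are diffeomorphic.
\end{enumerate}
\end{thm}

The proofs all compactify the symplectic cone on $\partial N$ by a second configuration of spheres, and then compare configurations in closed rational surfaces. The main new ingredient is Proposition~\ref{contact.prop}. It says that a contactomorphism of $\partial N$ which is smoothly isotopic to the identity can be joined to the identity by a symplectomorphism of the cone. We prove it by closing up the cone at both ends. This is not a formal matter, since other contact structures on circle bundles have smoothly trivial contactomorphisms that are not contact isotopic to the identity~\cite{GM}.

Capping a filling with spheres is the method of McDuff~\cite{Mc} and Lisca~\cite{Li}. The fillings of the lens spaces in question were classified up to diffeomorphism in~\cite{Li} and up to deformation in~\cite{BO}, and their contact mapping class groups were computed in~\cite{Min}. Theorem~\ref{chain.thm} is therefore the result closest to the literature; we give a direct proof that keeps track of the boundary. For the inverse surgery, the uniqueness of pinwheels inside the standard rational ball is proved in~\cite{ABH}. The four lines in Section~\ref{balls.sec} appear in~\cite{SSW,BS}, and the two balls for $W(s,s,s)$ are symplectic counterparts of two smoothing components, see~\cite{Fo}. Our handling of blowups of configurations follows~\cite{LM,GoS}.

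\section{Background}

Our aim in this section is a criterion for extending a symplectomorphism from a neighborhood of a configuration to a whole rational surface.

\begin{defn}
A \emph{pair} $(X,S,\omega)$ is a closed symplectic $4$-manifold with a configuration $S$ whose components are labeled. A \emph{deformation equivalence} to $(X',S',\omega')$ is a diffeomorphism $\Phi$ matching the labeled components, such that $\omega$ and $\Phi^*\omega'$ are joined by a path of symplectic forms that are nondegenerate on each component.
\end{defn}

We use the following results.

\begin{enumerate}
\item\label{orth} A positive transverse intersection of symplectic surfaces can be made orthogonal by a local isotopy of one of them~\cite{Go}. The path in a deformation equivalence can be chosen to keep all intersections orthogonal~\cite{TMZ}. Configurations with the same intersection pattern and areas have symplectomorphic neighborhoods~\cite{GS}.

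\item\label{mcduff} If a closed $X$ contains a symplectic sphere of square $1$, then it is a blowup of $\bC P^2$ away from a line, and the sphere is that line~\cite{Mc}. So $H_2(X)$ has a standard basis $h,e_1,e_2,\ldots$ of classes of positive area. The adjunction formula for a symplectic sphere in the class $dh-\sum m_ae_a$ reads $\sum m_a(m_a-1)=(d-1)(d-2)$. If $d=1$ the class is $h-\sum_{a\in I}e_a$. If $d=0$, positivity of area makes it $e_b-\sum_{a\in I}e_a$ with $b\notin I$, and we call $e_b$ its \emph{leading class}.

\item\label{lines} Any two labeled configurations of the same number of symplectic lines in $\bC P^2$ are isotopic through unions of symplectic lines with only positive transverse double points. This follows from Gromov's theorem on $J$-holomorphic lines~\cite{Gr}; see~\cite{St}.

\item\label{liliu} If a class $e$ is represented by a smooth sphere of square $-1$ and $c_1(\omega)\cdot e=1$, then it is represented by a symplectic sphere~\cite{LL}. Such an \emph{exceptional class} has an embedded $J$-holomorphic representative for generic tame $J$~\cite{Mc}.

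\item\label{MO} Let $(X,S,\omega)$ be a pair with $X$ rational. Suppose $\omega'$ is cohomologous to $\omega$, equals $\omega$ near $S$, and is joined to $\omega$ by symplectic forms that are nondegenerate on the components of $S$. Then they are joined by cohomologous symplectic forms that equal $\omega$ near $S$~\cite[Theorem 1.2.12]{MO}.

\item\label{moser} A smooth family $(B,\lambda_t)$ of Liouville domains gives a smooth family of symplectomorphisms of completions $(\widehat B,d\lambda_0)\to(\widehat B,d\lambda_t)$. They start at the identity and preserve the Liouville forms outside a compact set~\cite[Proposition 11.8]{CE}.
\end{enumerate}

\begin{lemma}\label{exc.lem}
Given a pair $(X,S)$, there is a tame $J$ making $S$ holomorphic for which every exceptional class that pairs nonnegatively with all components of $S$ is represented by an embedded $J$-holomorphic sphere.
\end{lemma}

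\begin{proof}
Choose $J$ making $S$ holomorphic and generic on $X-S$. Then every simple $J$-sphere other than a component of $S$ is regular. Let $e$ be a class as in the statement. By Gromov compactness it is represented by a union of $J$-spheres. Since $e^2=-1$, one of the underlying simple spheres $\Sigma$ has $e\cdot\Sigma<0$. It is not a component of $S$, so it is regular and persists for all $J'$ near $J$. For generic $J'$ the class $e$ has an embedded representative, and positivity of intersections forces $[\Sigma]=e$. By adjunction $\Sigma$ is embedded.
\end{proof}

In our applications these spheres are mutually disjoint. Each meets either one component of $S$ or two disjoint components, once each. By (\ref{orth}) they can be added to $S$ to form a larger configuration.

Suppose a component $E$ of $S$ has square $-1$ and meets the rest of $S$ in one point, or in two points on different components. Blowing it down gives a pair $(\bar X,\bar S)$. We recover $(X,S)$ by blowing up an \emph{adapted} ball, one that meets $\bar S$ in one or both coordinate disks.

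\begin{lemma}\label{blowup.lem}
Let $(X,S)$ and $(X',S')$ have the same intersection pattern, and blow down corresponding components $E,E'$ as above. If there is a deformation equivalence $\bar\Phi$ of the blowdowns, then there is a deformation equivalence $\Phi$ of the original pairs. On each component other than $E$, the map $\Phi$ agrees with $\bar\Phi$ up to an isotopy fixing the double points of $\bar S$.
\end{lemma}

\begin{proof}
Identify the blowdowns by $\bar\Phi$, and let $\omega_t$ be a path between their forms that keeps $\bar S$ orthogonal. We are given adapted balls for $\omega_0$ and $\omega_1$. Their centers are either the same double point, or smooth points of $\bar S$ on the same component. In the second case, join them by a path of such points. Adapted Darboux charts exist in families. Their germs at a point form a connected space, since rescaling retracts it to $SL(2,\bR)\times SL(2,\bR)$. So, after shrinking the two balls, we can join them by a family of small adapted balls for the $\omega_t$. Blowing up throughout the shrinking and this family gives a smooth family of pairs from $(X,S)$ to $(X',S')$. A trivialization of it is the required $\Phi$.
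\end{proof}

Call a diffeomorphism of a component of $S$ \emph{trivial} if it is isotopic to the identity through diffeomorphisms fixing the double points. If the component has at most three double points, every orientation preserving diffeomorphism that fixes them is trivial. In the next statement a chain counts as a star with one leg.

\begin{prop}\label{extend.prop}
Let $(X,S,\omega)$ be a pair in which $X$ is rational, $S$ is a disjoint union of star-shaped configurations, and the components of $S$ span $H_2(X;\bQ)$. Let $\Phi$ be a deformation equivalence to $(X',S',\omega')$, and let $g$ be a symplectomorphism between neighborhoods of $S$ and $S'$ that matches the labeled components. If $g^{-1}\Phi$ is trivial on each central sphere, then there is a symplectomorphism $X\to X'$ equal to $g$ near $S$.
\end{prop}

\begin{proof}
We first isotope $\Phi$, through diffeomorphisms taking $S$ to $S'$, until it equals $g$ near $S$. It is enough to isotope the germ $\psi=g^{-1}\Phi$ to the identity through germs preserving $S$, because the generating vector field is tangent to the components and can be cut off.

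Choose a tubular neighborhood of a central sphere in which the adjacent spheres are fibers. By hypothesis we may assume $\psi$ is the identity on the central sphere. Its normal derivative is an orientation preserving automorphism of a plane bundle over $S^2$. This is homotopic to the identity, because every map $S^2\to S^1$ is null-homotopic. Once the normal derivative is the identity, conjugating $\psi$ by fiberwise dilations isotopes it to the identity near the central sphere.

Now work outward along each leg. At each stage $\psi$ is already the identity near the point where the next sphere is attached. The remainder of that sphere is a disk with at most one double point. Diffeomorphisms of a disk that fix its boundary and at most one interior point form a connected group, and $\pi_2(S^1)=0$. So the same three steps can be done without disturbing the earlier ones.

The new $\Phi$ is still a deformation equivalence, and $\Phi^*\omega'=\omega$ near $S$. These forms are cohomologous because $S$ spans the rational homology. By (\ref{MO}) they are joined by cohomologous symplectic forms $\omega_t$ equal to $\omega$ near $S$. Since $H^1(S;\bR)=0$, the forms $\dot\omega_t$ have primitives vanishing near $S$. Moser's argument finishes the proof.
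\end{proof}

\section{Symplectic models}\label{models.sec}

In this section we describe the cone on the boundary of a neighborhood of $C$ and close it up at either end. We then use these models to study contactomorphisms and rational balls.

For a contact manifold $(Y,\ker\alpha)$ we write $SY=(0,\infty)\times Y$, with coordinate $r$ on the first factor and Liouville form $r\alpha$. Contactomorphisms preserve coorientations, and $S\phi$ is the lift of $\phi$ that preserves $r\alpha$.

\subsection{Toric models}

Suppose consecutive edges of a moment polygon lie on the lines $\langle v_j,p\rangle=z_j$, with primitive inward normals satisfying $v_{j-1}+v_{j+1}=b_jv_j$. Then the sphere over the $j$th edge has square $-b_j$ and area $b_jz_j-z_{j-1}-z_{j+1}$. Accordingly, if $C$ has intersection matrix $Q$ and area vector $a$, we put $z=-Q^{-1}a$. All entries of $z$ are positive, because $Q$ is negative definite with nonnegative entries off the diagonal.

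\begin{example}[Chains, cf.~\cite{Sy2,Li}]\label{chain.ex}
For $C=C_{n,m}$, the cone $SY$ is toric over the wedge with inward normals $(1,0)$ and $(1-nm,n^2)$, and its Liouville field is radial. Put $v_0=(1,0)$, $v_1=(0,1)$ and $v_{j+1}=b_jv_j-v_{j-1}$. Cutting off the vertex along the lines $\langle v_j,p\rangle=z_j$ produces the chain $C$ with its given areas.

Let $n^2/(n^2-nm+1)=[c_1,\ldots,c_l]$ with all $c_j\ge2$, and put
\[
w_0=(0,-1),\quad w_1=(-1,1),\quad w_2=(c_1-1)w_1-w_0,\quad w_{j+1}=c_jw_j-w_{j-1}\ \ (j\ge2).
\]
Then $w_{l+1}=(1-nm,n^2)$. So we can close off the wedge, as far out as we like, by edges with inward normals $w_0,\ldots,w_l$. This produces a chain $D=D_0\cup\cdots\cup D_l$ with self-intersections $1,1-c_1,-c_2,\ldots,-c_l$.
\end{example}

\begin{example}[Stars, cf.~\cite{GS,SSW}]\label{star.ex}
Let $C$ have a central sphere $C_0$ of square $-b_0$, and $k$ legs with $[b_{i1},b_{i2},\ldots]=n_i/q_i$. Negative definiteness means that $d=b_0-\sum q_i/n_i$ is positive. The boundary $Y$ of the plumbing is Seifert fibered over a sphere with cone points of orders $n_i$. Let $\alpha$ be a connection form whose curvature is an area form, of total area $d$. By Moser's argument on the base, $(Y,\alpha)$ is unique up to isomorphism. It is the link of a weighted homogeneous singularity with resolution $C$, carrying its canonical contact structure.

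Since $C_0$ has area $b_0z_0-\sum z_{i1}>0$, we can choose $\rho_i>z_{i1}/z_0$ with $\sum\rho_i<b_0$. Take disjoint disks of areas $\rho_i-q_i/n_i$ around the cone points. Over the $i$th disk, $SY$ is toric with moment image the sector
\[
\{(x,r)\mid r>0,\ q_ir/n_i\le x<\rho_ir\}.
\]
Cut $SY$ from below along $r=z_0$. In the $i$th sector cut also along $\langle v_j,p\rangle=z_{ij}$, where $v_0=(0,1)$, $v_1=(1,0)$ and $v_{j+1}=b_{ij}v_j-v_{j-1}$. This produces $C$ with its given areas.

Next cut from above along a large value of $r$. Let $n_i/(n_i-q_i)=[c_{i1},c_{i2},\ldots]$. Truncate the upper left corner of the $i$th sector by short edges with normals $w_1,w_2,\ldots$, where $w_0=(0,-1)$, $w_1=(1,-1)$ and $w_{j+1}=c_{ij}w_j-w_{j-1}$. This produces a star $D$ whose central sphere $D_0$ has square $b_0-k$ and whose legs have self-intersections $-c_{ij}$.

Making both cuts gives a closed manifold $X_C$. The two sequences of normals both end at $(n_i,-q_i)$. The edge with this normal is a $(-1)$-sphere $E_i$ joining the ends of the $i$th legs of $C$ and $D$. These two legs and $E_i$ form a chain that can be blown down, one component at a time, to a sphere of square zero. Thus $X_C$ is a blowup of a rational ruled surface with sections $C_0$ and $D_0$.
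\end{example}

In both examples the lower cut leaves a region $\{r>f\}\subset SY$, where $f$ is a positive continuous function on $Y$. For smooth $g$ slightly larger than $f$, the sets $N=C\cup\{f<r\le g\}$ are arbitrarily small neighborhoods of $C$ with convex boundary. By (\ref{orth}) we may fix an identification of a neighborhood of $C\subset M$ with its model.

\subsection{Contactomorphisms of the boundary}

\begin{prop}\label{contact.prop}
Let $Y$ be as in Example~\ref{star.ex}, and let $\phi$ be a contactomorphism of $Y$ that is smoothly isotopic to the identity. Then there is a symplectomorphism of $SY$ that equals the identity for small $r$ and $S\phi$ for large $r$.
\end{prop}

\begin{proof}
The smooth isotopy gives a diffeomorphism $G$ of $SY$ that is the identity for $r\le r_0$ and $S\phi$ for $r\ge r_1$. Form $X_C$ by cutting below $r_0$ and above $r_1$. Besides its form $\omega$, it carries the symplectic form $\omega'$ defined by $G^*d(r\alpha)$, and the two agree near $C\cup D$. It suffices to find a diffeomorphism $\Psi$ of $X_C$, equal to the identity near $C\cup D$, with $\Psi^*\omega'=\omega$. Indeed $\Psi$ then extends by the identity to $SY$, and $G\Psi$ is the map we want.

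Since $Y$ is a rational homology sphere, the components of $C\cup D$ span $H_2(X_C;\bQ)$. Adjunction therefore gives $c_1(\omega')=c_1(\omega)$. By (\ref{liliu}) and Lemma~\ref{exc.lem}, the classes $[E_i]$ are represented by $\omega'$-symplectic spheres $E_i'$ such that $C\cup D\cup\bigcup E_i'$ is a configuration with the same pattern as $C\cup D\cup\bigcup E_i$. Apply the same sequence of blowdowns to both. In each case the result has $b_2=2$. It contains disjoint spheres $C_0,D_0$ and $k$ disjoint spheres of square zero, each meeting $C_0$ and $D_0$ once.

Let $A$ be the class of the latter spheres, and choose a tame $J$ making the configuration holomorphic. Every component of a $J$-curve in class $A$ has nonnegative, hence zero, intersection with $A$. So its class is a positive multiple of the primitive class $A$. Thus $J$-spheres in class $A$ do not degenerate, and they are the fibers of a smooth fibration $\pi$ over $D_0$~\cite{Mc}, with $C_0$ as a second section.

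An oriented sphere bundle over $S^2$ with two disjoint sections is determined by the square of one section. So there is a bundle isomorphism $\bar\Phi$ between our two fibrations that covers the identity of $D_0$ and matches the sections. It then matches the $k$ fibers as well. Write $\bar\omega,\bar\omega'$ for the two forms, and let $\tau$ be an area form on $D_0$. The forms $\bar\omega+R\pi^*\tau$ and $\bar\Phi^*\bar\omega'+R\pi^*\tau$ are symplectic for all $R\ge0$. For large $R$ so is the segment between them. All these forms are positive on the fibers and the two sections, so $\bar\Phi$ is a deformation equivalence.

Lemma~\ref{blowup.lem} now gives a deformation equivalence
\[
\Phi\colon(X_C,C\cup D,\omega)\to(X_C,C\cup D,\omega')
\]
that is trivial on $D_0$. We claim it is trivial on $C_0$. This is automatic if $k\le3$, so let $k\ge4$. As in the proof of Proposition~\ref{extend.prop}, we may assume $\Phi$ is the identity near $D$. It then induces an inner automorphism of $\pi_1(X_C-C-D)=\pi_1(Y)$. Dividing by the class of a regular Seifert fiber, we see that $\Phi|_{C_0}$ induces an inner automorphism of the orbifold fundamental group of the base. The pure mapping class group of this orbifold injects into the outer automorphism group. For hyperbolic orbifolds see~\cite{MH}. In the one remaining case, four cone points of order $2$, the group is the level $2$ subgroup of $PSL(2,\bZ)$, acting on the translation lattice up to sign. This proves the claim, and Proposition~\ref{extend.prop} provides $\Psi$.
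\end{proof}

\subsection{Symplectic rational balls}\label{balls.sec}

A \emph{marked ball} is the completion $\widehat B$ of a Liouville domain that is a rational ball, together with an identification of its end with the end $r\gg0$ of $SY$ that respects Liouville forms. An \emph{isomorphism} of marked balls is a symplectomorphism that is the identity for $r\gg0$.

Making the upper cut far out in $\widehat B$ gives a pair $(X_B,D)$, and the components of $D$ form a basis of $H_2(X_B;\bQ)$. For $C_{n,m}$ and $W(s_1,s_2,s_3)$ we have $D_0^2=1$. Hence $X_B$ is rational, and we use the basis (\ref{mcduff}) with $h=[D_0]$. No component of $D$ has more than three double points. So Proposition~\ref{extend.prop} shows that \emph{two marked balls are isomorphic as soon as the pairs $(X_B,D)$, formed with the same cut, are deformation equivalent}.

\begin{prop}\label{chainball.prop}
For $C_{n,m}$, all marked balls are isomorphic.
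\end{prop}

\begin{proof}
There are $l$ classes $e_a$. The spheres $D_2,\ldots,D_l$ have distinct leading classes, since two spheres with the same leading class would intersect negatively. Let $e$ be the one class left over. Then $e\cdot D_0=0$ and $e\cdot D_j\in\{0,1\}$ for all $j$. The class $D_1+\cdots+D_l$ has degree one and satisfies the adjunction formula for a sphere, so its intersection with $e$ is at most $1$. As $D$ spans the rational homology, $e$ meets exactly one component $D_i$. Represent $e$ by a sphere as in Lemma~\ref{exc.lem} and blow it down.

Now every remaining $e_a$ is a leading class. The one of least area must itself be the class of a component $D_j$ with $j\ge2$, since that component has positive area. Blow it down and repeat. We end with $D_0$ and $D_1$ as two lines in $\bC P^2$.

Next we show that $i$ does not depend on the ball. Write $\Delta(c_1,\ldots,c_l)$ for the determinant of the tridiagonal matrix with diagonal entries $c_j$ and adjacent entries $-1$. Put
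\[
L_i=\Delta(c_1,\ldots,c_{i-1}),\qquad R_i=\Delta(c_{i+1},\ldots,c_l).
\]
Let $c'$ be the sequence $c$ with $c_i$ lowered by one. We have just seen that $c'$ is obtained from $(0)$ by blowups. Hence there are multiplicities $\mu_j$ with
\[
\mu_0=\mu_{l+1}=0,\qquad \mu_1=\mu_l=1,\qquad \mu_{j-1}+\mu_{j+1}=c'_j\mu_j.
\]
Solving from the two ends gives $L_i=\mu_i=R_i$. Also $0=\Delta(c')=n^2-L_iR_i$, so $L_i=n$. Since all $c_j\ge2$, the numbers $L_i$ increase strictly with $i$. This determines $i$.

Therefore the same sequence of blowdowns reduces the pairs coming from any two marked balls to two lines in $\bC P^2$. By (\ref{lines}) and Lemma~\ref{blowup.lem} the pairs are deformation equivalent.
\end{proof}

For a marked ball, let $K_B$ be the kernel of $H_1(Y;\bZ)\to H_1(B;\bZ)$. Suppose $Z$ is a compact oriented $4$-manifold with boundary $-Y$ and $H_1(Z;\bZ)=0$. Then $H_2(Z,Y)\cong H^2(Z)$ is free, and embeds in $H_2(Z,Y;\bQ)=H_2(Z;\bQ)$. The boundary map $\partial\colon H_2(Z,Y)\to H_1(Y)$ is onto. By the exact sequence of $(Z\cup B,B)$, the image of $H_2(Z\cup B;\bZ)$ in $H_2(Z;\bQ)$ is the lattice
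\begin{equation}\label{lattice.eq}
\partial^{-1}(K_B).
\end{equation}
So this lattice and $K_B$ determine each other.

\begin{prop}\label{Wball.prop}
For $W(s_1,s_2,s_3)$ there is exactly one marked ball up to isomorphism, unless $s_1=s_2=s_3$. In that case there are exactly two, and their subgroups $K_B$ differ.
\end{prop}

\begin{proof}
The $i$th leg of $D$ consists of a sphere $\ell_i$ of square $-s_{i+1}$ followed by $s_i-1$ spheres of square $-2$. There are $s_1+s_2+s_3$ classes $e_a$. By (\ref{mcduff}) each $(-2)$-sphere has a class $e_a-e_b$, and two such classes are orthogonal only if they have no index in common. So the $(-2)$-spheres of the $i$th leg use a block $T_i$ of $s_i$ indices, and the three blocks partition the indices.

Write $\ell_i=h-\sum_{a\in I_i}e_a$. The intersection numbers in $D$ say that
\begin{itemize}
\item $|I_i|=s_{i+1}+1$, and $|I_i\cap I_j|=1$ for $i\ne j$;
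\item $I_i\cap T_i$ is not empty;
\item for $j\ne i$, the set $I_j$ contains all of $T_i$ or none of it.
\end{itemize}
Since $|T_i|\ge2$, the block $T_i$ lies in at most one $I_j$ with $j\ne i$. So the common element of $I_i$ and $I_j$ lies in $T_i$ or $T_j$, and correspondingly $T_i\subset I_j$ or $T_j\subset I_i$. There are three pairs $\{i,j\}$ and three blocks, so each block is used exactly once. Hence there is a sign $\epsilon=\pm1$ such that, for all $i$,
\[
I_i=T_{i+\epsilon}\cup\{\text{one element of }T_i\}.
\]
Counting gives $s_{i+\epsilon}=s_{i+1}$. Thus $\epsilon=-1$ is possible only when all $s_i$ are equal.

Order $T_i=\{a_1,\ldots,a_{s_i}\}$ so that $a_1\in I_i$ and the $(-2)$-spheres, read outward, have classes $e_{a_1}-e_{a_2},e_{a_2}-e_{a_3},\ldots$. The last class $u_i=e_{a_{s_i}}$ has intersection $1$ with the last sphere of the $i$th leg and with $\ell_{i-\epsilon}$. It has intersection $0$ with the other components of $D$. Represent the three classes $u_i$ by spheres as in Lemma~\ref{exc.lem}. Blow them down, and then blow down the former $(-2)$-spheres from the outside in. The result is $\bC P^2$ with the configuration of four lines $D_0,\ell_1,\ell_2,\ell_3$. By (\ref{lines}) and Lemma~\ref{blowup.lem}, marked balls with the same $\epsilon$ are isomorphic. At least one marked ball exists, namely the completion of Wahl's Milnor fiber~\cite{Wa,SSW}.

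Now let all $s_i$ equal $s$, and choose the three sectors and their upper cuts alike. An area preserving map of the base that exchanges two of the three disks and preserves the third lifts to a map of $Y$ preserving $\alpha$. The lift extends over $D$ and exchanges two legs. Changing a marking by it reverses $\epsilon$, so both signs occur.

Let $\Lambda^\epsilon$ be the corresponding lattice $H_2(X_B;\bZ)$ in $H_2(D;\bQ)$. By (\ref{lattice.eq}), applied to a neighborhood $Z$ of $D$, it remains to show $\Lambda^+\ne\Lambda^-$. If they were equal, then $x=u_2^+-u_2^-$ would lie in $\Lambda^+$. This class has intersections $1,0,-1$ with $\ell_1,\ell_2,\ell_3$, and $0$ with the rest of $D$. So in the basis of $\Lambda^+$ it is $\sum_it_i\sum_{a\in T_i}e_a$, for integers $t_i$ with
\[
t_1+st_2=1,\qquad t_2+st_3=0,\qquad t_3+st_1=-1.
\]
These equations give $t_3=-1/(s^2-s+1)$, which is not an integer.
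\end{proof}

\section{The symplectic surgery}

To deduce the theorems we only have to pass from marked balls back to blowdowns. The Liouville flow does this.

\begin{lemma}\label{dict.lem}
Equivalence classes of symplectic rational blowdowns of $(M,\omega)$ along $C$ correspond bijectively to isomorphism classes of marked balls.
\end{lemma}

\begin{proof}
Given a blowdown and a model neighborhood $N$, the form $r\alpha$ near $\partial N$ extends to a primitive of the symplectic form on $B$, because $H^2(B,\partial B;\bR)=0$. Completing gives a marked ball, which up to isomorphism does not depend on $N$ or on the primitive. Equivalent blowdowns give isomorphic marked balls.

Conversely, the backward Liouville flow extends the marking of any $\widehat B$ to an embedding $SY\subset\widehat B$. So we can glue $\widehat B-\{r\ge g\}$ to $M-C$ along $\{f<r<g\}$. This shows that every marked ball comes from a blowdown.

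Finally, suppose two blowdowns have isomorphic marked balls, and let $U$ be a neighborhood of $C$. Choose $N\subset U$. Let $\Psi\colon\widehat B_0\to\widehat B_1$ be an isomorphism, and let $\varphi_0^t,\varphi_1^t$ be the Liouville flows. Then $\varphi_1^{-t}\Psi\varphi_0^t$ is a symplectomorphism. For large $t$ it is the identity on a neighborhood of $\{r\ge g\}$. Its restriction to $B_0$ extends by the identity over $M-N$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chain.thm}]
Combine Lemma~\ref{dict.lem} and Proposition~\ref{chainball.prop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{star.thm}]
An equivalence supplies $F$, with a constant path. Conversely, suppose $F$ and the path are given. The Liouville fields near the boundary that point outward form a convex set, and $H^2(B_0,\partial B_0;\bR)=0$. So we can choose Liouville forms $\lambda_t$ for the path that depend smoothly on $t$ and agree at its ends with those defining the two marked balls.

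By (\ref{moser}) there is a symplectomorphism $\Psi\colon\widehat B_0\to\widehat B_1$ that equals $S\phi$ for large $r$, for some contactomorphism $\phi$ of $Y$. The intermediate maps in (\ref{moser}) commute with the Liouville flows near infinity. They therefore induce diffeomorphisms of $Y$, which form a smooth isotopy from the identity to $\phi$.

Proposition~\ref{contact.prop} gives a symplectomorphism $\Theta$ of $SY$ that is the identity for small $r$ and $S\phi$ for large $r$. After conjugating by a dilation, we may assume $\Theta$ is the identity outside the end of $\widehat B_1$, and extend it by the identity over the rest. Then $\Theta^{-1}\Psi$ is an isomorphism of marked balls, and Lemma~\ref{dict.lem} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{W.thm}]
The count follows from Lemma~\ref{dict.lem} and Proposition~\ref{Wball.prop}.

For (1), let $Z=M-\operatorname{int}N$. By (\ref{lattice.eq}), the group of periods of the symplectic form on $Z\cup B$ is the image of $\partial^{-1}(K_B)$ under $[\omega]\colon H_2(Z;\bQ)\to\bR$. This map is injective and the two subgroups $K_B$ differ. So the two blowdowns have different groups of periods and are not symplectomorphic.

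For (2), take $M=X_C$. The complement of $C$ retracts to $D$, so it is simply connected. The two blowdowns are the manifolds $X_B$ of Proposition~\ref{Wball.prop}, and both are diffeomorphic to $\bC P^2\#3s\,\overline{\bC P}{}^2$. Every class in $H^2(Z;\bR)$ has a representative supported in the interior of $Z$. Adding a small generic one to $\omega$ achieves the injectivity in (1), and does not change the smooth manifolds.
\end{proof}

The two blowdowns in Theorem~\ref{W.thm} are built from the same symplectic rational ball. They have the same volume and the same value of $c_1\cdot[\omega]$, since these numbers can be computed on $M-C$.

Our results concern a fixed configuration of spheres. They do not decide whether smoothly isotopic configurations have symplectomorphic blowdowns, and they do not cover graphs with more than one node, such as those of~\cite{BPS}. For configurations with four legs the boundary has an infinite mapping class group. Theorem~\ref{star.thm} reduces the problem to these smooth gluings, but we do not know whether they can produce infinitely many closed symplectic manifolds.

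\end{document}
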